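\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[log-Sobolev with form-bounded interactions.]{The log-Sobolev inequality with form-bounded interactions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the one site measure $\mu=e^{-\phi}dx/Z$ satisfy a log-Sobolev inequality with constant $c$. We add a summable many-body interaction of small size $\eps$ whose squared gradient is bounded by the Dirichlet form of the free system. We prove that there is a unique tempered Gibbs measure, and that it satisfies the inequality with constant $c(1+O(\eps))$. For a phase of order $p$ this allows interactions of order $p$, and the exponent in the gradient bound is optimal. For even models, summability can be replaced by an operator norm bound on the Hessian. Neither result assumes any uniformity in the boundary conditions.
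\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the logarithmic Sobolev inequality for weakly coupled unbounded spins. Suppose that the free one site measure
$$\mu(dx)=\frac{e^{-\phi(x)}dx}{\int e^{-\phi(x)}dx}$$
satisfies the inequality. We ask for which interactions it is inherited by the Gibbs measure with formal Hamiltonian
\begin{equation}\label{pair}
\sum_i\phi(x_i)+\sum_{\{i,j\}}J_{ij}V(x_i,x_j)
\end{equation}
when the couplings are small. Earlier work falls into two groups.

In the first group the conditional one site measures satisfy the inequality uniformly in the boundary conditions. This is the setting of \cite{Z1}, \cite{Z2}, \cite{B-H}, \cite{Y}, \cite{O-R} and \cite{M}; see also \cite{G-Z}. It is also the setting of \cite{I-P}, where the interactions may grow faster than quadratically. Bauerschmidt and Bodineau \cite{B-B} treat bilinear interactions under a condition on the spectrum of $(J_{ij})$, and they need the one site inequality uniformly in the external field. Among mean field results we mention \cite{G-L-W-Z}, and the recent papers \cite{R} and \cite{G-L-N-W} on repulsive Coulomb and Riesz gases in dimensions two and three.

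In the second group the inequality is assumed for $\mu$ only. Papageorgiou \cite{Pa} considered nearest neighbour interactions on the lattice with
\begin{equation}\label{quadratic}
J_{ij}V\ge0,\qquad |V(x,y)|+\|\nabla V(x,y)\|^2\le k\big(d^2(x)+d^2(y)\big),
\end{equation}
where $d$ is the distance from a fixed point. Konstantopoulos and Papageorgiou \cite{K-P} later treated phases $\phi\ge d^p$ and interactions with $\|\nabla V\|\le k(1+d^{p/2}(x)+d^{p/2}(y))$, which is also the growth allowed in \cite{I-P}. They require $\phi$ and $V$ to be nonnegative and radially increasing, and to satisfy some conditions related to a group structure. For a single measure, the theorem of Aida and Shigekawa \cite{A-S} permits any perturbation whose squared gradient has a suitable exponential moment. When it is applied to a spin system, however, its constant depends on the volume.

We prove two theorems which belong to the second group. The first asks only that $\|\nabla V\|^2$ be bounded by the Dirichlet form of $\mu\otimes\mu$. It improves the main theorems of \cite{Pa} and \cite{K-P} as follows.
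\begin{itemize}
\item For every $\mu$, one exponential moment of $\|\nabla V\|^2$ suffices. This is a dimension free version of the Aida--Shigekawa theorem.
\item For a phase of order $p$, the exponent $p/2$ above is raised to $p-1$, which is optimal. Logarithmic singularities of either sign are allowed in $\R^n$, $n\ge3$.
\item There is no condition of sign or monotonicity. The interaction may be many-body and of infinite range, on any countable set of sites.
\item The constant tends to that of $\mu$, at a linear rate, as the coupling vanishes. Existence of the Gibbs measure is part of the conclusion.
\end{itemize}
The second theorem covers couplings which are not summable, such as those of the Sherrington--Kirkpatrick model. For even models at small coupling it removes the uniform one site hypothesis from the criteria of \cite{B-B} and \cite{M}.

We do not optimize the smallness thresholds, which are explicit in \cite{O-R}, \cite{M} and \cite{B-B}. Coulomb singularities are not covered.

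\section{General framework and main results.}

The spin space is $M=\R^n$, equipped with smooth vector fields $X^1,\dots,X^N$ and the (sub)gradient $\nabla f=(X^1f,\dots,X^Nf)$. This includes the nilpotent Lie groups of \cite{Pa}. The phase $\phi$ is measurable and locally bounded. The set of sites $S$ is finite or countable, and the letters $A,\Lambda,\Gamma,\Delta$ denote finite subsets of $S$. We write $\nabla_i$ for the gradient in $x_i$, $\mu_i$ for integration of $x_i$ against $\mu$, and $\|\nabla f\|^2=\sum_i\|\nabla_if\|^2$.

Let $\cW(\Lambda)$ be the space of $f\in L^2(\mu^\Lambda)$ whose distributional gradient is in $L^2(\mu^\Lambda)$. We omit $\Lambda$ when it is clear. A probability measure $\pi$ satisfies the log-Sobolev inequality with constant $K$ if
\begin{equation}\label{LS}
\Ent_\pi(f^2):=\pi\Big(f^2\log\frac{f^2}{\pi f^2}\Big)\le K\,\pi\|\nabla f\|^2 .
\end{equation}
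Our standing assumption is that $\mu$ satisfies (\ref{LS}) with constant $c$ for all $f\in\cW$. Smooth functions are dense in $\cW$ (see \cite{G-N}), so it is enough to assume it for those. For the interacting measures we prove (\ref{LS}) for all bounded $f\in\bigcup_\Lambda\cW(\Lambda)$ with bounded gradient. It then extends to the closure of this class.

We use the following standard facts, for which see \cite[Chapter 5]{B-G-L}.
\begin{itemize}
\item[(F1)] Inequality (\ref{LS}) passes to products with the same constant. It implies the spectral gap inequality $\pi(f-\pi f)^2\le\frac K2\pi\|\nabla f\|^2$.
\item[(F2)] $\pi(wh^2)\le\pi(h^2)\log\pi(e^w)+\Ent_\pi(h^2)$.
\item[(F3)] (Herbst) If $G$ is bounded and $\Ent_\pi(e^{tG})\le\kappa t^2\pi e^{tG}$ for $|t|\le t_0$, then $\pi e^{t(G-\pi G)}\le e^{\kappa t^2}$ for $|t|\le t_0$. If (\ref{LS}) holds, then every $G$ with $\|\nabla G\|\le\lambda$ satisfies $\pi\exp\big((G-\pi G)^2/(2K\lambda^2)\big)\le\sqrt2$.
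\item[(F4)] (Holley--Stroock) Multiplying $\pi$ by a density $e^{-U}$ changes the best constant in (\ref{LS}) by a factor of at most $e^{\osc U}$.
\end{itemize}

An \emph{interaction} is a family of functions $\Phi_A\in\cW(A)$, normalized so that $\mu^A\Phi_A=0$. Let $a_A\in[0,\infty]$ be the least number such that
\begin{equation}\label{form}
c\,\mu^A\big(\|\nabla\Phi_A\|^2h^2\big)\le a_A^2\Big(\mu^Ah^2+\frac{c}{|A|}\,\mu^A\|\nabla h\|^2\Big)\qquad\text{for all }h\in\cW(A).
\end{equation}
The size of the interaction is
\begin{equation}\label{size}
\eps:=\sup_{i\in S}\sum_{A\ni i}|A|\,a_A .
\end{equation}
Only the free measure enters this definition. The local specification is
$$\E^{\Lambda,\omega}(dx_\Lambda)=\frac{e^{-H^\Lambda(x_\Lambda,\omega)}\mu^\Lambda(dx_\Lambda)}{Z^{\Lambda,\omega}},\qquad H^\Lambda=\sum_{A\cap\Lambda\ne\emptyset}\Phi_A,\qquad\omega\in M^{S\setminus\Lambda}.$$

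For a probability measure $\sigma$ on $M^S$, let $\sigma^{[\Gamma]}$ be the product of $\mu^\Gamma$ with the marginal of $\sigma$ on $S\setminus\Gamma$. Thus $\sigma^{[\emptyset]}=\sigma$. We call $\sigma$ \emph{tempered} if its finite dimensional marginals are absolutely continuous and
\begin{equation}\label{tempered}
\sup_{\Gamma,\,i}\ \sum_{A\ni i}\Big(\sigma^{[\Gamma]}|\Phi_A|+\big(\sigma^{[\Gamma]}\|\nabla\Phi_A\|^2\big)^{1/2}\Big)<\infty .
\end{equation}
In that case, for $\sigma$-almost every $\omega$, the series $H^\Lambda(\cdot,\omega)$ converges in $L^1(\mu^\Lambda)$ and the series of gradients converges in $L^2(\mu^\Lambda)$. Such a $\sigma$ is a \emph{Gibbs measure} if, for every $\Lambda$, we have $Z^{\Lambda,\omega}<\infty$ almost surely and $\sigma\E^{\Lambda,\bullet}=\sigma$.

Our first result is the following.

\begin{thm}\label{thm1}
There are universal constants $\eps_0>0$ and $C$ with the following property. Assume that $\mu$ satisfies the log-Sobolev inequality with constant $c$ and that the interaction has size $\eps\le\eps_0$. Then there is exactly one tempered Gibbs measure on $M^S$, and it satisfies the log-Sobolev inequality with constant $c(1+C\eps)$.
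\end{thm}

Since $S$ may be finite, the theorem also covers finite systems, uniformly in their size.

Consider now the pair interaction (\ref{pair}), with $V\in\cW$ and each pair counted once, in a fixed order. Put $J=\sup_i\sum_j|J_{ij}|$. If (\ref{form}) holds for $V$ with a finite constant $a$, then $\eps\le2aJ$. This gives two corollaries, in which $J_0$ does not depend on $S$ or on the couplings.

\begin{cor}\label{cor1}
Assume that $\mu$ satisfies the log-Sobolev inequality and that
$$\iint e^{\lambda\|\nabla V\|^2}d\mu\,d\mu<\infty\quad\text{for some }\lambda>0 .$$
Then there is $J_0>0$ such that the conclusion of Theorem \ref{thm1} holds for $J\le J_0$, with constant $c(1+O(J))$. The condition on $V$ holds if $\|\nabla V\|^2\le k(1+d^2(x)+d^2(y))$ for a function $d$ with bounded gradient.
\end{cor}

The last sentence covers (\ref{quadratic}), and so the main theorem of \cite{Pa}. On $\R^n$ and on the Heisenberg group the corollary also covers the growth conditions of \cite{K-P} and \cite{I-P}, because there $\phi\ge d^p$ implies $\mu e^{d^p/2}<\infty$. The next corollary goes beyond exponential integrability.

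\begin{cor}\label{cor2}
Let $M$ be Euclidean space or the Heisenberg group, and let $d$ be the Euclidean or Carnot--Carath\'eodory distance from the origin. Let $\phi-\varphi(d)$ be bounded, where $\varphi\in C^1$ and $\varphi'(t)\ge\kappa t^{p-1}$ for large $t$, with $\kappa>0$ and $p\ge2$. Assume that $\mu$ satisfies the log-Sobolev inequality and that
\begin{equation}\label{growth}
\|\nabla V(x,y)\|\le k\big(1+d^{p-1}(x)+d^{p-1}(y)\big).
\end{equation}
Then there is $J_0>0$ such that the conclusion of Theorem \ref{thm1} holds for $J\le J_0$. On Euclidean $\R^n$ with $n\ge3$ and $\phi=|x|^p$, one may add $k/|x-y|$ to the right hand side of (\ref{growth}).
\end{cor}

For example, on the Heisenberg group the measure with phase $d^p$ satisfies the log-Sobolev inequality by \cite{H-Z}. We may then take $V=\pm(d(x)+d(y))^s$ for any $1\le s\le p$, whereas \cite{K-P} needs the plus sign and $s\le(p+2)/2$. In $\R^n$, $n\ge3$, we may take the attractive or repulsive logarithmic gas $V=\pm\log|x-y|$, with $J_{ij}=\beta/|S|$ and $\beta$ small.

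In such examples temperedness reduces to a moment condition. Suppose that $|V|+\|\nabla V\|^2\le w(x)+w(y)$, where $w=k(1+d^2)$ in Corollary \ref{cor1}, or $w=k(1+d^{2p-2})$ in Corollary \ref{cor2}. Then $\sup_i\sigma w(x_i)<\infty$ implies (\ref{tempered}). Conversely, the measure of Theorem \ref{thm1} has this property, by (\ref{moment}) below.

We turn to couplings which are not summable. Let $S$ be finite and let $B$ be either $\R^m$ or a cube $[-b,b]^m$. Let $u=(u^1,\dots,u^m):M\to B$ have components in $\cW$, with $\sum_l\|\nabla u^l\|^2\le1$. For $z\in B^S$, let $z^{i\to y}$ denote $z$ with $z_i$ replaced by $y$. For $\sH\in C^2(B^S)$ define the matrix with $m\times m$ blocks
$$\sM(z,z')=\big(\partial_i\partial_j\sH(z^{i\to z_i'})\big)_{i,j\in S},\qquad z,z'\in B^S .$$
Hessians whose entries are evaluated at different points appear in the criterion of Marton \cite{M}. If $\sH$ is affine in each $z_i$, then $\sM(z,z')$ is the ordinary Hessian at $z$.

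\begin{thm}\label{thm2}
There are $\eps_0>0$ and $C$, depending only on $m$, with the following property. Assume that $\mu$ satisfies the log-Sobolev inequality with constant $c$, that $u$ and $-u$ have the same law under $\mu$, and that $\sH(-z)=\sH(z)$. If
$$c\,\sup_{z,z'}\|\sM(z,z')\|_{\mathrm{op}}\le\eps\le\eps_0,$$
then the probability measure proportional to $\exp\big(-\sH((u(x_i))_{i\in S})\big)\mu^S(dx)$ satisfies the log-Sobolev inequality with constant $c(1+C\eps)$.
\end{thm}

In particular, for $\sH=\sum_{\{i,j\}}J_{ij}\,z_i\cdot z_j$ the condition is $c\|(J_{ij})\|_{\mathrm{op}}\le\eps_0$. Hence, at high temperature and with probability tending to one, the Sherrington--Kirkpatrick model satisfies a uniform log-Sobolev inequality for \emph{every} even phase on $\R$ for which $\mu$ satisfies one. Section \ref{examples} shows that in both theorems the conditional one site measures may have no uniform spectral gap.

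Both theorems are first proved for a \emph{bounded system}. By this we mean a measure $\nu=Z^{-1}e^{-H}\mu^S$, where $H\in\cW(\Lambda)$ is bounded. For $i\in\Lambda$, let $\E^i$ be the conditional expectation under $\nu$ given $(x_j)_{j\ne i}$. Let $H_i\in\cW(\Lambda)$ be a bounded function such that $H-H_i$ does not depend on $x_i$. For bounded $G\in\cW(\Lambda)$ we have $\E^iG\in\cW(\Lambda)$ and
\begin{equation}\label{deriv}
\nabla_j\E^iG=\E^i\nabla_jG-\E^i\big((G-\E^iG)\nabla_jH_i\big),\qquad j\ne i .
\end{equation}
Put $e_j(h)=\nu\|\nabla_jh\|^2$ and $\cE(h)=\sum_je_j(h)$. Let $\cA$ be the set of $f\in\cW(\Lambda)$ with $0<\inf f\le\sup f<\infty$ and $\nu f^2=1$. For $f\in\cA$ define
$$F_i=(\E^if^2)^{1/2}\in\cA,\qquad g_i=\frac f{F_i},\qquad h_i=f-F_i,\qquad D_i=\nu\Big(f^2\log\frac{f^2}{F_i^2}\Big).$$
Finally, for a functional $\cF$ on $\cA$, set
$$\cL\cF(f)=\sum_{i\in\Lambda}\big(\cF(f)-\cF(F_i)\big).$$
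The passage from one site to the whole system rests on the following comparison principle.

\begin{prop}\label{principle}
In a bounded system, let $\cF,\cG:\cA\to[0,\infty)$ satisfy $\cL\cG\le\cL\cF$. Suppose that $\cG(f)\le C_0\|f^2-1\|_\infty$ for some constant $C_0$. Then $\cG\le\cF$. In particular, if
\begin{equation}\label{criterion}
\sum_{i\in\Lambda}D_i\le K\,\cL\cE(f)\qquad\text{for all }f\in\cA,
\end{equation}
then $\nu$ satisfies the log-Sobolev inequality with constant $K$.
\end{prop}

To verify (\ref{criterion}) we combine the sweeping out inequalities of Zegarlinski (\cite{Z1}, \cite{Z2}) with the U-bounds of \cite{H-Z}. The idea of proving a U-bound under the Gibbs measure, in place of estimates which are uniform in the boundary conditions, is taken from \cite{Pa}. Random single site updates, on which Proposition \ref{principle} is based, were used for entropy inequalities by Marton \cite{M}, who measured their effect in a transport distance.

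The paper is organized as follows. Section \ref{secU} proves the U-bound, and section \ref{secLS} a log-Sobolev type inequality for one site. Sections \ref{sweep1} and \ref{sweep2} contain the sweeping out inequalities for Theorems \ref{thm1} and \ref{thm2} respectively. Proposition \ref{principle} and the two theorems are proved in section \ref{final}. The corollaries and examples are in section \ref{examples}.

In sections \ref{secU}--\ref{final} we take $c=1$. This is achieved by multiplying the vector fields by $\sqrt c$ and, in Theorem \ref{thm2}, replacing $u$ by $u/\sqrt c$ and $\sH$ by $\sH(\sqrt c\,\cdot)$. We may assume $0<\eps\le1/4$. The constant $C$ may change from line to line. Both $C$ and the meaning of ``$\eps$ sufficiently small'' are universal, except that they depend on $m$ in the proof of Theorem \ref{thm2}.

\section{Proof of the U-bound inequality.}\label{secU}

In this section we work under the hypotheses of Theorem \ref{thm1}. If $a_A=0$ then $\Phi_A=0$ by (F1), and we discard such terms. Call a function $w\ge0$ on $M^A$ \emph{$A$-admissible} if
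$$\mu^A(wh^2)\le\mu^Ah^2+\frac1{|A|}\mu^A\|\nabla h\|^2\qquad\text{for all }h\in\cW(A).$$
By definition, $\|\nabla\Phi_A\|^2/a_A^2$ is $A$-admissible.

\begin{lem}\label{exp}
If $w\ge0$ and $\mu^Ae^w\le3$, then $w/(2|A|)$ is $A$-admissible. Moreover $\mu^Ae^{|\Phi_A|/a_A}\le3$.
\end{lem}

\begin{proof}
The first claim follows from (F2) and (F1). For the second, let $G$ be $\Phi_A/a_A$ truncated at $\pm r$, and let $h=e^{tG/2}$ with $|t|\le1$. By (\ref{form}),
$$\mu^A\|\nabla h\|^2=\frac{t^2}4\mu^A(\|\nabla G\|^2h^2)\le\frac{t^2}4\big(\mu^Ah^2+\mu^A\|\nabla h\|^2\big).$$
Hence $\Ent_{\mu^A}(e^{tG})\le\mu^A\|\nabla h\|^2\le\frac{t^2}3\mu^Ae^{tG}$. Apply (F3) and let $r\to\infty$. By Fatou's lemma $\mu^Ae^{\pm\Phi_A/a_A}\le e^{1/3}$, and $2e^{1/3}<3$.
\end{proof}

Define two matrices indexed by $S$:
$$T_{jk}=\frac1\eps\sum_{A\supset\{j,k\}}a_A,\qquad W=\sum_{l\ge0}4^{-l}T^l .$$
They are symmetric and have nonnegative entries. By (\ref{size}), we have entrywise
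\begin{equation}\label{matrices}
T\mathbf 1\le\mathbf 1,\qquad W\mathbf 1\le\tfrac43\mathbf 1,\qquad I\le W,\qquad TW\le4W .
\end{equation}
We will often use the identity $\sum_{A\ni j}a_A\sum_{k\in A}v_k=\eps(Tv)_j$.

Fix a finite set $\Lambda$ and a level $r$. Let $\bar\Phi_A$ be $\Phi_A$ truncated at $\pm r$ if $A\subset\Lambda$, and $\bar\Phi_A=0$ otherwise. The \emph{truncated system} is the bounded system with
$$H=\sum_A\bar\Phi_A,\qquad H_i=\sum_{A\ni i}\bar\Phi_A .$$
Note that $|\bar\Phi_A|\le|\Phi_A|$ and $\|\nabla\bar\Phi_A\|\le\|\nabla\Phi_A\|$. For $h\in\cW(\Lambda)$ we regard $e(h)=(e_j(h))_{j\in S}$ as a vector vanishing outside $\Lambda$.

\begin{prop}\label{Ubound}
Let $\nu$ be a truncated system and let $w$ be $A$-admissible. Then for every bounded $h\in\cW(\Lambda)$,
\begin{equation}\label{U}
\nu(wh^2)\le q_A(h):=2\nu h^2+\frac2{|A|}\sum_{k\in A}(We(h))_k .
\end{equation}
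Moreover $\nu^{[\Gamma]}(w)\le2$ for every finite $\Gamma$.
\end{prop}

\begin{proof}
Let $\psi=Z^{-1/2}e^{-H/2}$ and
$$y_j=\mu^S\|\nabla_j(h\psi)\|^2=\nu\|\nabla_jh-\tfrac12h\nabla_jH\|^2<\infty .$$
Apply admissibility to $h\psi$ in the variables $x_A$ and integrate over the others. This gives
\begin{equation}\label{U0}
\nu(wh^2)\le\nu h^2+\frac1{|A|}\sum_{k\in A}y_k .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\nabla_jH\|^2\le\eps\sum_{A'\ni j}\|\nabla\Phi_{A'}\|^2/a_{A'}$. Using (\ref{U0}) for each term we get
$$\nu(h^2\|\nabla_jH\|^2)\le\eps^2\big(\nu h^2+(Ty)_j\big).$$
Therefore $y\le2e(h)+\frac14(\nu h^2)\mathbf 1+\frac14Ty$. Since $y$ is a bounded vector, iteration gives
$$y\le2We(h)+\tfrac13(\nu h^2)\mathbf 1 .$$
Together with (\ref{U0}) this proves (\ref{U}).

For $h=1$ the last display reads $\mu^S\|\nabla_k\psi\|^2\le1/3$. For $\omega\in M^\Gamma$, let $\psi_\omega$ be $\psi$ with $x_\Gamma$ frozen at $\omega$. Then $\nu^{[\Gamma]}(w)=\int\mu^S(w\psi_\omega^2)\,\mu^\Gamma(d\omega)$. Admissibility, applied to $\psi_\omega$, bounds this by $1+\max_k\mu^S\|\nabla_k\psi\|^2\le2$.
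\end{proof}

\section{A log-Sobolev type inequality.}\label{secLS}

We need to perturb the inequality for $\mu$ so that every error term vanishes when $g$ is constant, and so that the leading constant is kept. For this we apply the inequality to $1+(g-1)e^{-U/2}$, instead of the usual $ge^{-U/2}$. Put
$$\Psi(t)=t^2\log t^2-t^2+1,\qquad t\in\R .$$
The bounds $1-1/s\le\log s\le s-1$ give
\begin{equation}\label{Psi}
(t-1)^2\le\Psi(t)\le(t^2-1)^2\qquad\text{for }t\ge0 .
\end{equation}

\begin{lem}\label{onesite}
Let $U,g\in\cW$ be bounded functions on $M$. Assume that $\pi=e^{-U}\mu$ is a probability measure and that $\pi g^2=1$. Then
$$\Ent_\pi(g^2)\le\pi\|\nabla g-\tfrac12(g-1)\nabla U\|^2+C\,\pi\big((g-1)^2(|U|+\mu U)\big).$$
\end{lem}

\begin{proof}
For $v\ne0$ let $\gamma(v)=\Psi(1+v)/v^2$. With $t=1+v$ one computes
$$v\gamma'(v)=\frac{2(t^2-1-t\log t^2)}{(t-1)^2}.$$
This function of $t$ is continuous for $t\ne1$ and has finite limits at $1$ and at $\pm\infty$, so it is bounded. Hence $|\gamma(v)-\gamma(\lambda v)|\le C|\log\lambda|$ for all $\lambda>0$.

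Set $h=1+(g-1)e^{-U/2}$. Then $\mu\Psi(h)=\pi\big((g-1)^2\gamma((g-1)e^{-U/2})\big)$, with the integrand equal to $0$ where $g=1$. It follows that
\begin{equation}\label{one1}
\Ent_\pi(g^2)=\pi\Psi(g)\le\mu\Psi(h)+C\pi\big((g-1)^2|U|\big).
\end{equation}
By (\ref{Psi}) and the log-Sobolev inequality for $\mu$,
\begin{equation}\label{one2}
\mu\Psi(h)=\Ent_\mu(h^2)+\Psi\big(\sqrt{\mu h^2}\big)\le\pi\|\nabla g-\tfrac12(g-1)\nabla U\|^2+(\mu h^2-1)^2 .
\end{equation}
Since $\pi g^2=1$ we have $\pi(g-1)^2=-2\pi(g-1)$, and so
$$\mu h^2-1=2\mu\big((g-1)e^{-U/2}(1-e^{-U/2})\big).$$
Also $\mu(1-e^{-U/2})^2=2-2\mu e^{-U/2}\le\mu U$. By the Cauchy--Schwarz inequality, $(\mu h^2-1)^2\le4\,\pi(g-1)^2\,\mu U$. Inserting this and (\ref{one2}) in (\ref{one1}) proves the lemma.
\end{proof}

For a bounded system and $f\in\cA$, put
$$L_i=\log\mu_ie^{|H_i|},\qquad\beta_{ij}=\big(\nu(h_i^2\|\nabla_jH_i\|^2)\big)^{1/2}.$$

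\begin{prop}\label{LStype}
In every bounded system, for $f\in\cA$ and $i\in\Lambda$,
\begin{equation}\label{Di}
\nu h_i^2\le D_i\le(1+\eps)e_i(f)+\eps^{-1}\beta_{ii}^2+C\nu\big(h_i^2(|H_i|+L_i)\big).
\end{equation}
\end{prop}

\begin{proof}
We have $D_i=\nu(F_i^2\Psi(g_i))$, so the lower bound follows from (\ref{Psi}).

For the upper bound, apply Lemma \ref{onesite} in the variable $x_i$, with $g=g_i$ and $U=H_i+\log\mu_ie^{-H_i}$. By Jensen's inequality, $|U|\le|H_i|+L_i$ and $\mu_iU\le2L_i$. Multiply by $F_i^2$ and integrate against $\nu$. The gradient term becomes $\nu\|\nabla_if-\frac12h_i\nabla_iH_i\|^2$, which is at most $(1+\eps)e_i(f)+\eps^{-1}\beta_{ii}^2$.
\end{proof}

\section{First sweeping out inequality.}\label{sweep1}

In any bounded system, (\ref{deriv}) applied to $f^2$ gives, for $j\ne i$,
\begin{equation}\label{gradF}
\nabla_jF_i=\E^i(g_i\nabla_jf)-F_ib_{ij},\qquad b_{ij}:=\tfrac12\E^i\big((g_i^2-1)\nabla_jH_i\big).
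\end{equation}
Since $\E^ig_i^2=1$, we have $\E^i(g_i+1)^2\le4$. Hence for any $w\ge0$,
\begin{equation}\label{CS}
\tfrac12\E^i\big(|g_i^2-1|\,w\big)\le\big(\E^i((g_i-1)^2w^2)\big)^{1/2}.
\end{equation}
In particular $\nu(F_i^2\|b_{ij}\|^2)\le\beta_{ij}^2$. As $\|\E^i(g_i\nabla_jf)\|^2\le\E^i\|\nabla_jf\|^2$, we obtain
\begin{equation}\label{basic}
e_j(F_i)^{1/2}\le e_j(f)^{1/2}+\beta_{ij}\quad(j\ne i),\qquad e_i(F_i)=0 .
\end{equation}

\begin{prop}\label{first}
Assume the hypotheses of Theorem \ref{thm1}, with $\eps$ sufficiently small, and consider a truncated system. Let $f\in\cA$ and $e=e(f)$. Then for all $j\in\Lambda$,
$$D_j\le e_j+C\eps(We)_j,\qquad\cL e_j(f)\ge e_j-C\eps(We)_j .$$
\end{prop}

\begin{proof}
All the sets $A$ in this proof are subsets of $\Lambda$. Define the finite quantity
$$Q_i=\frac1\eps\sum_{A\ni i}|A|\,a_A\,q_A(h_i).$$
By (\ref{U}), for all $j$, including $j=i$,
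\begin{equation}\label{beta}
\beta_{ij}\le\sum_{A\supset\{i,j\}}a_A\,q_A(h_i)^{1/2},\qquad\beta_{ij}^2\le\eps\sum_{A\supset\{i,j\}}a_A\,q_A(h_i)\le\eps^2Q_i .
\end{equation}

We first bound $D_i$ in terms of $Q_i$. Let $\xi_A=|\Phi_A|/a_A$ and $\zeta_A=\log\mu_ie^{\xi_A}$. Then $|H_i|\le\sum_{A\ni i}a_A\xi_A$. Since $\sum_{A\ni i}a_A\le1$, H\"older's inequality gives $L_i\le\sum_{A\ni i}a_A\zeta_A$. By Lemma \ref{exp} we have $\mu^Ae^{\zeta_A}=\mu^Ae^{\xi_A}\le3$, so $\xi_A/(2|A|)$ and $\zeta_A/(2|A|)$ are $A$-admissible. Thus (\ref{U}) yields $\nu(h_i^2(|H_i|+L_i))\le4\eps Q_i$, and (\ref{Di}) becomes
\begin{equation}\label{DQ}
\nu h_i^2\le D_i\le(1+\eps)e_i+C\eps Q_i .
\end{equation}

Next we bound $Q_i$. By (\ref{basic}) and (\ref{beta}), $e_k(h_i)\le8e_k+2\eps^2Q_i$ for every $k$. We insert this and (\ref{DQ}) in the definition of $q_A$ and find
\begin{equation}\label{qh}
q_A(h_i)\le C\Big(e_i+\eps Q_i+\frac1{|A|}\sum_{k\in A}(We)_k\Big).
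\end{equation}
Multiply by $|A|a_A/\eps$ and sum over $A\ni i$. By (\ref{matrices}) the result is $Q_i\le C((We)_i+\eps Q_i)$. For small $\eps$ it follows that $Q_i\le C(We)_i$, and (\ref{DQ}) gives the first assertion.

The same bound on $Q_i$, inserted in (\ref{qh}), gives $\sum_{i\in A}q_A(h_i)\le C\sum_{k\in A}(We)_k$. By (\ref{basic}) and (\ref{beta}), for $i\ne j$,
$$e_j(F_i)-e_j\le2e_j^{1/2}\beta_{ij}+\beta_{ij}^2\le\sum_{A\supset\{i,j\}}a_A\big(e_j+2q_A(h_i)\big).$$
Therefore
$$\sum_{i\ne j}\big(e_j(F_i)-e_j\big)\le\sum_{A\ni j}a_A\Big(|A|e_j+C\sum_{k\in A}(We)_k\Big)\le C\eps(We)_j .$$
The term $i=j$ of $\cL e_j(f)$ equals $e_j$, so the second assertion follows.
\end{proof}

\section{Second sweeping out inequality.}\label{sweep2}

In this section we assume the hypotheses of Theorem \ref{thm2}, with $\eps$ sufficiently small. We make two further assumptions, which are removed in section \ref{final}:
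\begin{equation}\label{apriori}
u\text{ is bounded, and $\nu$ satisfies (\ref{LS}) with constant }2 .
\end{equation}
Here $\nu$ is the bounded system with $\Lambda=S$ and $H=\sH(z)$, where $z_i=u(x_i)$. For a function $G$ of $z$ we have $\|\nabla_jG\|\le|\partial_jG|$. Put
$$H_i=\sH(z)-\sH(z^{i\to0}),\qquad\ell_i=\partial_i\sH(z^{i\to0}).$$
The local field $\ell_i$ is odd in $z$ and does not depend on $x_i$. The Hessian $\sM(z,z)$ has norm at most $\eps$, so
\begin{equation}\label{Hbounds}
\|\nabla_iH_i\|\le|\ell_i|+\eps|z_i|,\qquad|H_i|\le\eps|z_i|^2+\frac{|\ell_i|^2}\eps,\qquad\sum_{j\ne i}\|\nabla_jH_i\|^2\le\eps^2|z_i|^2 .
\end{equation}
Let $\sM^\circ$ be $\sM$ with its diagonal blocks set to zero. Then $\|\sM^\circ\|_{\mathrm{op}}\le2\eps$.

Without summability, (\ref{basic}) loses too much, and we replace it by an identity. For $f\in\cA$ define
$$R_i=\nu(F_i^2\|\nabla g_i\|^2),\qquad t_i=\E^i(g_i-1)^2\in[0,2],\qquad s_i=\E^i\big((g_i-1)^2|z_i|^2\big),$$
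$$P_i=\nu(h_i^2|z_i|^2)=\nu(f^2s_i),\qquad Y_i=\nu(h_i^2|\ell_i|^2)=\nu(f^2t_i|\ell_i|^2).$$
We write $D,R,P,Y$ for the sums over $i$. They are finite. Since $F_i\nabla_ig_i=\nabla_if$, we have $\cE(f)\le R$. Also $\nu(f^2t_i)=\nu h_i^2\le D_i$.

\begin{lem}\label{identity}
For $f\in\cA$ we have $\cL\cE(f)\ge R-4\eps\sqrt{RP}-2\eps^2P$.
\end{lem}

\begin{proof}
Differentiating $\E^ig_i^2=1$ by (\ref{deriv}) gives $\E^i(g_i\nabla_jg_i)=b_{ij}$ for $j\ne i$. We expand the square of $\nabla f=g_i\nabla F_i+F_i\nabla g_i$ and then use (\ref{gradF}):
\begin{align}
\cE(f)-\cE(F_i)&=R_i+2\sum_{j\ne i}\nu(F_i\nabla_jF_i\cdot b_{ij})\nonumber\\
&=R_i+2\sum_{j\ne i}\nu(f\nabla_jf\cdot b_{ij})-2\sum_{j\ne i}\nu(f^2\|b_{ij}\|^2).\label{id}
\end{align}
By (\ref{CS}) and (\ref{Hbounds}), $\sum_{j\ne i}\|b_{ij}\|^2\le\eps^2s_i$.

For the middle term fix $x$, and define $\xi_j\in\R^m$ by $\xi_j^l=\nabla_jf(x)\cdot\nabla u^l(x_j)$. Then $|\xi|\le\|\nabla f(x)\|$. Let
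$$\lambda_i=\sup_{y\in B}\Big|\sum_{j\ne i}\partial_i\partial_j\sH(z^{i\to y})\,\xi_j\Big| .$$
The point $y$ can be chosen separately in each block row of $\sM^\circ$, so $\sum_i\lambda_i^2\le4\eps^2|\xi|^2$. Integration along the segment from $0$ to $y$ gives
$$\Big|\sum_{j\ne i}\xi_j\cdot\partial_jH_i(z^{i\to y})\Big|\le\lambda_i|y| .$$
We apply (\ref{CS}) with $\xi$ held fixed and obtain $|\sum_{j\ne i}\nabla_jf\cdot b_{ij}|\le\lambda_i\sqrt{s_i}$ at the point $x$. The sum of these bounds over $i$ is at most $2\eps\|\nabla f\|(\sum_is_i)^{1/2}$. Now sum (\ref{id}) over $i$, and use the Cauchy--Schwarz inequality and $\cE(f)\le R$.
\end{proof}

\begin{lem}\label{local}
For $f\in\cA$ we have $\E^i|z_i|^2\le C(1+|\ell_i|^2)$ and
$$P\le C(D+R+Y),\qquad D\le(1+\eps)R+C\eps(D+P)+C\eps^{-1}Y .$$
\end{lem}

\begin{proof}
Since $\mu u=0$, (F1) gives $\mu|u|^2\le1/2$. Then (F3), applied to $|u|$, gives $\mu e^{|u|^2/4}\le2$. By (F2), $\mu(|u|^2h^2)\le4(\mu h^2+\mu\|\nabla h\|^2)$. Apply this in the variable $x_i$ to $he^{-H_i/2}$, with $h$ bounded, and use (\ref{Hbounds}). The term $C\eps^2\E^i(|z_i|^2h^2)$ can be absorbed in the left hand side, which leaves
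$$\E^i(|z_i|^2h^2)\le C\,\E^i\big((1+|\ell_i|^2)h^2+\|\nabla_ih\|^2\big).$$
The choices $h=1$ and $h=h_i$ give the first two claims.

By Jensen's inequality $\log\mu e^{\eps|u|^2}\le4\eps\log2$, so $L_i\le C\eps+|\ell_i|^2/\eps$. Moreover $\beta_{ii}^2\le2Y_i+2\eps^2P_i$. The last claim now follows from (\ref{Di}) and (\ref{Hbounds}).
\end{proof}

It remains to bound $Y$. A separate U-bound for each $\ell_i$ would cost the full energy $\cE(f)$ once for every site. We pay it only once by applying a U-bound to a random set of sites. The computation is an instance of the IMS localization formula (see \cite{C-F-K-S}).

\begin{lem}\label{fields}
For $f\in\cA$ we have $Y\le C\eps^2(D+R+P+Y)$.
\end{lem}

\begin{proof}
For $\Gamma\subset S$ let $G_\Gamma=(\sum_{i\in\Gamma}|\ell_i|^2)^{1/2}$. The Jacobian of $z\mapsto(\ell_i)_i$ is $\sM^\circ(z,0)$. Hence $G_\Gamma$, and each component of each $\ell_i$, has gradient bounded by $2\eps$. The law of $z$ under $\nu$ is symmetric, so $\nu\ell_i=0$. By (\ref{apriori}) and (F1), $\nu G_\Gamma^2\le4m\eps^2|\Gamma|$. We write $G_\Gamma^2\le2(\nu G_\Gamma)^2+2(G_\Gamma-\nu G_\Gamma)^2$ and use (F2), (F3) and (\ref{apriori}). For bounded $h\in\cW$ this gives
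\begin{equation}\label{setU}
\nu(G_\Gamma^2h^2)\le C\eps^2\big(|\Gamma|\,\nu h^2+\cE(h)\big).
\end{equation}

Fix $0<\delta\le1/4$ and put
$$p_i=\delta+\frac{t_i}4\in\Big[\delta,\frac34\Big],\qquad\chi_\Gamma=\prod_{i\in\Gamma}p_i^{1/2}\prod_{i\notin\Gamma}(1-p_i)^{1/2}.$$
For each $x$, the numbers $\chi_\Gamma^2$ form the law of a random set which contains the sites independently, with probabilities $p_i$. Thus $\sum_\Gamma\chi_\Gamma^2=1$ and $\sum_{\Gamma\ni i}\chi_\Gamma^2=p_i$. Furthermore
$$\nabla\log\chi_\Gamma=\sum_i\frac{\mathbf 1_{\{i\in\Gamma\}}-p_i}{2p_i(1-p_i)}\nabla p_i$$
is a sum of independent centred vectors under this law. Consequently
$$\sum_\Gamma\|\nabla(f\chi_\Gamma)\|^2=\|\nabla f\|^2+f^2\sum_i\frac{\|\nabla p_i\|^2}{4p_i(1-p_i)} .$$
Apply (\ref{setU}) to $h=f\chi_\Gamma$ and sum over $\Gamma$:
\begin{equation}\label{IMS}
\frac Y4\le\sum_i\nu(f^2p_i|\ell_i|^2)\le C\eps^2\Big(\delta|S|+D+\cE(f)+\sum_i\nu\Big(f^2\frac{\|\nabla t_i\|^2}{p_i}\Big)\Big).
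\end{equation}

We have $\nabla_it_i=0$, while for $j\ne i$ formula (\ref{deriv}) gives
$$\nabla_jt_i=2\E^i\big((g_i-1)\nabla_jg_i\big)-\E^i\big(((g_i-1)^2-t_i)\nabla_jH_i\big).$$
By (\ref{Hbounds}) and the Cauchy--Schwarz inequality,
$$\|\nabla t_i\|^2\le Ct_i\big(\E^i\|\nabla g_i\|^2+s_i+t_i\,\E^i|z_i|^2\big).$$
Since $t_i\le4p_i$ and $\E^i|z_i|^2\le C(1+|\ell_i|^2)$, the last sum in (\ref{IMS}) is at most $C(R+P+D+Y)$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{prop}\label{second}
Assume the hypotheses of Theorem \ref{thm2} and (\ref{apriori}), with $\eps$ sufficiently small. Then $D\le(1+C\eps)\cL\cE(f)$ for all $f\in\cA$.
\end{prop}

\begin{proof}
Insert the bound on $P$ from Lemma \ref{local} in Lemma \ref{fields}, and absorb $Y$. This gives $Y\le C\eps^2(D+R)$, and then $P\le C(D+R)$. The last bound of Lemma \ref{local} now reads $D\le R+C\eps(D+R)$. Hence $D\le(1+C\eps)R$ and $P\le CR$. Finally, Lemma \ref{identity} gives $\cL\cE(f)\ge(1-C\eps)R$.
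\end{proof}

\section{Convergence to the Gibbs measure and proof of the main theorems.}\label{final}

\subsection{Proof of Proposition \ref{principle}}
Let $i_1,i_2,\dots$ be independent and uniform in $\Lambda$, and write $\mathbf E$ for the expectation over them. Put $f_0=f$ and $f_r=(\E^{i_r}f_{r-1}^2)^{1/2}$. Then
$$\cG(f)-\mathbf E\cG(f_r)=\frac1{|\Lambda|}\sum_{s<r}\mathbf E\,\cL\cG(f_s)\le\frac1{|\Lambda|}\sum_{s<r}\mathbf E\,\cL\cF(f_s)=\cF(f)-\mathbf E\cF(f_r)\le\cF(f).$$
As kernels, $\E^i\ge\kappa\mu_i$ with $\kappa=e^{-\osc H}$. A product of $|\Lambda|$ of these kernels in which every site occurs therefore dominates $\kappa^{|\Lambda|}\mu^\Lambda$, and it contracts oscillations by the factor $1-\kappa^{|\Lambda|}$. Almost surely such blocks occur infinitely often, and no $\E^i$ increases oscillations. Since $\nu f_r^2=1$, we get $\|f_r^2-1\|_\infty\to0$ almost surely and boundedly. Thus $\mathbf E\cG(f_r)\to0$, and $\cG(f)\le\cF(f)$.

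Now take $\cG(f)=\nu(f^2\log f^2)$ and $\cF=K\cE$. Then $\cG(f)\le\|f^2-1\|_\infty$ and $\cL\cG(f)=\sum_iD_i$. So (\ref{criterion}) gives (\ref{LS}) on $\cA$, and by homogeneity on multiples of elements of $\cA$. For general $f\in\cW(\Lambda)$, apply it to $(|f|\wedge r)\vee r^{-1}$ and let $r\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm1}}
Sum the two inequalities of Proposition \ref{first} over $j$ and use (\ref{matrices}). This gives
$$\sum_jD_j\le(1+C\eps)\cE(f),\qquad\cL\cE(f)\ge(1-C\eps)\cE(f).$$
By Proposition \ref{principle}, every truncated system satisfies the log-Sobolev inequality with constant $1+C\eps$. To identify the infinite volume limit we also need a local estimate.

\begin{lem}\label{compare}
Let $\nu$ be a truncated system, with $\eps$ sufficiently small. Let $G$ depend only on the spins in $\Delta\subset\Lambda$, with $|G|\le1$, and put $\alpha=\sum_{l\ge0}2^{-l}T^l\mathbf 1_\Delta$. Let $U\in L^1(\mu^\Lambda)$ satisfy $\nabla U\in L^2(\mu^\Lambda)$ and $\nu e^{-U}<\infty$. Then the measure $\rho=e^{-U}\nu/\nu(e^{-U})$ satisfies
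$$|\rho G-\nu G|^2\le C|\Delta|^2\sum_{j\in\Lambda}\alpha_j\,\rho\|\nabla_jU\|^2 .$$
\end{lem}

\begin{proof}
We have $\alpha\ge\mathbf 1_\Delta$ and $T\alpha\le2\alpha$, hence $W\alpha\le2\alpha$. On $\cA$ define
$$\cF(f)=\Big(\sum_j\alpha_je_j(f)\Big)^{1/2},\qquad\cG(f)=|\nu(f^2G)-\nu G| .$$
Since $W$ is symmetric, $\sum_j\alpha_j(We(f))_j\le2\cF(f)^2$. Proposition \ref{first} then gives $\cL(\cF^2)\ge\frac12\cF^2$. The inequality $a-b\ge(a^2-b^2)/(2a)$ shows that $\cL\cF(f)\ge\frac14\cF(f)$ if $\cF(f)>0$. If $\cF(f)=0$, then $\cL(\cF^2)(f)\ge0$ forces $\cF(F_i)=0$ for all $i$, and the same bound holds.

For $i\notin\Delta$ we have $\cG(F_i)=\cG(f)$. For $i\in\Delta$, by (\ref{Di}) and Proposition \ref{first},
$$\cG(f)-\cG(F_i)\le\nu|f^2-F_i^2|\le2D_i^{1/2}\le C(We(f))_i^{1/2}\le C\cF(f).$$
Hence $\cL\cG\le C|\Delta|\,\cL\cF$, and Proposition \ref{principle} gives $\cG\le C|\Delta|\,\cF$.

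Apply this to $f^2=e^{-U_r}/\nu(e^{-U_r})$, where $U_r$ is $U$ truncated at $\pm r$. Since $e^{-U_r}\le1+e^{-U}$ and $\|\nabla_jU_r\|^2e^{-U_r}\le\|\nabla_jU\|^2e^{-U}$, the lemma follows as $r\to\infty$.
\end{proof}

Choose finite sets $\Lambda_r\uparrow S$, and let $\nu_r$ be the truncated system with set $\Lambda_r$ and level $r$.

\emph{Step 1: a tempered limit.} For every finite $\Gamma$ and every $A$-admissible $w$, Proposition \ref{Ubound} gives
\begin{equation}\label{moment}
\nu_r^{[\Gamma]}(w)\le2 .
\end{equation}
Let $E\subset M^A$ with $0<\mu^A(E)<1$. Lemma \ref{exp} applies to $\mathbf 1_E\log(1/\mu^A(E))$, and so $\nu_r(E)\le4|A|/\log(1/\mu^A(E))$. Thus the densities of the marginals on $A$ are uniformly integrable. We use the Dunford--Pettis theorem, a diagonal argument and Kolmogorov's extension theorem. They give a subsequence which converges, on all bounded measurable local functions, to a probability measure $\nu_\infty$ with absolutely continuous marginals.

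The log-Sobolev inequality with constant $1+C\eps$ passes to $\nu_\infty$. So does (\ref{moment}), by monotone convergence. In particular, for $r\le\infty$,
\begin{equation}\label{moment2}
\nu_r^{[\Gamma]}|\Phi_A|\le4|A|a_A,\qquad\nu_r^{[\Gamma]}\|\nabla\Phi_A\|^2\le2a_A^2 .
\end{equation}
Hence $\nu_\infty$ is tempered.

\emph{Step 2: the limit is a Gibbs measure.} Fix a finite set $\Gamma$. Let $H_r^\Gamma$ be the sum of the terms $\bar\Phi_A$ of $\nu_r$ with $A\cap\Gamma\ne\emptyset$, and let $H_\infty^\Gamma=H^\Gamma$. Take $s\le r\le\infty$, with $s$ finite. By (\ref{moment2}), the event that $|\Phi_A|>s$ for some $A$ meeting $\Gamma$ has probability at most $4\eps|\Gamma|/s$, both under $\nu_r$ and under $\nu_r^{[\Gamma]}$. Outside this event,
$$|H_r^\Gamma-H_s^\Gamma|\le\sum_{A\cap\Gamma\ne\emptyset,\ A\not\subset\Lambda_s}|\Phi_A| .$$
By (\ref{moment2}) again, $H_r^\Gamma-H_s^\Gamma\to0$ in probability under both measures as $s\to\infty$, uniformly in $r\in[s,\infty]$.

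For $x\in M^S$ and $y\in M^\Gamma$, let $x'$ be $x$ with $x_\Gamma$ replaced by $y$. Consider the measures
$$\Pi_r(dx,dy)=\min\big(1,e^{H_r^\Gamma(x)-H_r^\Gamma(x')}\big)\,\nu_r(dx)\,\mu^\Gamma(dy).$$
For finite $r$, $\Pi_r$ is invariant under the exchange of $x_\Gamma$ and $y$. The function $\min(1,e^t)$ is bounded and Lipschitz, so $H_r^\Gamma$ can be replaced by the local function $H_s^\Gamma$ with an error which is small uniformly in $r\ge s$. It follows that $\Pi_r\to\Pi_\infty$ on bounded local functions along our subsequence. So $\Pi_\infty$ is invariant too.

Divide $\Pi_\infty$ by the invariant function $\min(e^{-H^\Gamma(x)},e^{-H^\Gamma(x')})$. We find that $\tilde\nu\otimes\mu^\Gamma$ is invariant, where $\tilde\nu=e^{H^\Gamma}\nu_\infty$. Therefore, for $G\ge0$,
$$\nu_\infty G=\tilde\nu\big(Ge^{-H^\Gamma}\big)=\tilde\nu\big(\mu^\Gamma(Ge^{-H^\Gamma})\big).$$
The choice $G=1$ shows that $Z^{\Gamma,\omega}<\infty$ almost surely. The right hand side does not change when $G$ is replaced by $\E^{\Gamma,\bullet}G$. Hence $\nu_\infty\E^{\Gamma,\bullet}=\nu_\infty$.

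\emph{Step 3: uniqueness.} Let $\sigma$ be any tempered Gibbs measure. Let $G$, $\Delta$ and $\alpha$ be as in Lemma \ref{compare}, and take $r$ so large that $\Delta\subset\Lambda_r$. For $\sigma$-almost every $\omega$, the lemma applies to $\nu_r$ with $U=H^{\Lambda_r}(\cdot,\omega)-\sum_A\bar\Phi_A$, and then $\rho G=\E^{\Lambda_r,\omega}G$. Integrating in $\omega$ we get
$$|\sigma G-\nu_rG|^2\le C|\Delta|^2\sum_{j\in S}\alpha_j\delta_{j,r}^2,\qquad\delta_{j,r}=\sum_{A\ni j}\big(\sigma\|\nabla(\Phi_A-\bar\Phi_A)\|^2\big)^{1/2}.$$
The function $\|\nabla(\Phi_A-\bar\Phi_A)\|$ is at most $\|\nabla\Phi_A\|$, and it vanishes where $|\Phi_A|<r$ if $A\subset\Lambda_r$. By (\ref{tempered}) and dominated convergence, $\delta_{j,r}$ is uniformly bounded and tends to $0$ for each $j$. The vector $\alpha$ does not depend on $r$, and $\sum_j\alpha_j\le2|\Delta|$. Hence $\nu_rG\to\sigma G$, and so $\sigma=\nu_\infty$.\qed

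\subsection{Proof of Theorem \ref{thm2}}
Suppose first that $u$ is bounded. For $t\in[0,1]$, let $K(t)$ be the best log-Sobolev constant of the bounded system defined by $t\sH$. By (F4) the function $K$ is continuous, and by (F1) we have $K(0)\le1$. Each $t\sH$ satisfies the hypotheses of the theorem with the same $\eps$. So, for $\eps$ sufficiently small, Propositions \ref{second} and \ref{principle} show that
$$K(t)\le2\quad\Longrightarrow\quad K(t)\le1+C\eps\le\tfrac32 .$$
By continuity, $K(1)\le1+C\eps$.

For general $u$, truncate each component at $\pm r$. This preserves the hypotheses. Since $\sH$ is even, $|\sH(z)-\sH(0)|\le\frac\eps2|z|^2$. As in the proof of Lemma \ref{local}, $\mu e^{|u|^2/4}\le2$. By dominated convergence the measures converge in total variation as $r\to\infty$, and the inequality passes to the limit.\qed

\section{Proof of the corollaries, and examples.}\label{examples}

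In this section constants may depend on the model.

\subsection{Proof of Corollary \ref{cor1}}
Let $\pi=\mu\otimes\mu$. By (F1) and (F2),
$$\lambda\,\pi(\|\nabla V\|^2h^2)\le\pi(h^2)\log\pi\big(e^{\lambda\|\nabla V\|^2}\big)+c\,\pi\|\nabla h\|^2 .$$
So (\ref{form}) holds for $V$ with a finite constant, and Theorem \ref{thm1} applies. If $d$ has bounded gradient, then $\mu e^{\lambda d^2}<\infty$ for small $\lambda$ by (F3). This gives the last assertion.\qed

\subsection{Proof of Corollary \ref{cor2}}
For (\ref{growth}) it suffices to prove the U-bound
\begin{equation}\label{HZ}
\mu(d^{2p-2}h^2)\le C(\mu h^2+\mu\|\nabla h\|^2).
\end{equation}
We include the argument, which is that of \cite{H-Z}. Bounded changes of $\phi$ only affect the constant, so let $\phi=\varphi(d)$. By density we may take $h$ smooth with compact support.

In both spaces the vector fields are divergence free and $\|\nabla d\|=1$ almost everywhere. Also $\sum_k(X^k)^2d\le K$ on $\{d>1\}$ in the sense of distributions, for some $K$; see \cite{H-Z} for the Heisenberg group. Choose $t_0\ge2$ such that $\varphi'(t)\ge\kappa t^{p-1}$ for $t\ge t_0$, and put $\chi(t)=(t-t_0)_+^{p-1}$. Testing the distributional inequality against $\chi(d)h^2e^{-\phi}$ gives
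$$\kappa\,\mu(\chi^2h^2)\le\mu(\chi\varphi'h^2)\le\mu\big((\chi'+K\chi)h^2\big)+2\mu\big(\chi|h|\,\|\nabla h\|\big),$$
where $\chi$, $\chi'$ and $\varphi'$ are evaluated at $d$. Since $\chi'+K\chi\le\frac\kappa4\chi^2+C$, Young's inequality yields (\ref{HZ}).

For the last assertion, fix $y$ and apply Hardy's inequality in $\R^n$ to $he^{-\phi/2}$:
$$\int\frac{h^2(x)}{|x-y|^2}\,\mu(dx)\le\frac4{(n-2)^2}\,\mu\|\nabla h-\tfrac12h\nabla\phi\|^2 .$$
Since $\|\nabla\phi\|=p|x|^{p-1}$, the right hand side is controlled by (\ref{HZ}).\qed

\subsection{Sharpness}
In the examples below $M=\R$ with the usual derivative.

\emph{The exponent $p-1$ in (\ref{growth}) cannot be increased.} Let $\phi=|x|^p$, $0<\eta\le1$ and
$$V(x,y)=v(x)+v(y),\qquad v(x)=(1+x^2)^{\eta/2}\sin^2(|x|^p).$$
Then $V\ge0$, $V$ grows at most linearly, and (\ref{growth}) holds with exponent $p-1+\eta$. Take any constant coupling $\beta>0$ between nearest neighbours of $\Z$. The Gibbs measure is a product of copies of $\rho\propto e^{-|x|^p-2\beta v}dx$.

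Let $\chi$ be smooth, equal to $1$ on $[-\pi/4,\pi/4]$ and supported in $[-\pi/2,\pi/2]$. For a large integer $k$ let $r=(k\pi)^{1/p}$ and $f(x)=\chi(x^p-k\pi)\mathbf 1_{\{x>0\}}$. On the support of $f'$ we have $v\ge r^\eta/4$. On the set $|x^p-k\pi|\le r^{-\eta/2}$ we have $f=1$ and $v\le C$. Hence
$$\rho|f'|^2\le Cr^{p-1}e^{-r^p-\beta r^\eta/2},\qquad\rho f^2\ge C^{-1}r^{1-p-\eta/2}e^{-r^p}.$$
The ratio tends to $0$, and so does the measure of the support of $f$. Thus $\rho$ has no spectral gap, and the log-Sobolev inequality fails for every $\beta>0$.

In the remaining examples $\mu$ is the standard Gaussian measure, so $c=2$.

\emph{The conditional measures need not have a uniform spectral gap.} Let $\rho_t\propto e^{-t\sin x}\mu$. As $t\to\infty$, $\rho_t$ converges weakly to a measure which is carried by the minima of the sine and charges each of them. So the spectral gap of $\rho_t$ tends to $0$. The nearest neighbour interaction $V=y\sin x+x\sin y$ is covered by Corollary \ref{cor1}. With boundary spins in $2\pi\Z$, its one site measures include $\rho_t$ for arbitrarily large $t$. The same measures arise in Theorem \ref{thm2} for $u=\sin$ and Sherrington--Kirkpatrick couplings, with $t$ of order $|S|^{1/2}$.

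\emph{The symmetry assumption in Theorem \ref{thm2} cannot be omitted.} Let $u=2+\sin$ and $\sH=\beta k^{-1/2}z_0\sum_{j=1}^kz_j$, with $\beta>0$. The Hessian has norm $\beta$. The marginal of $x_0$ is proportional to $e^{-\theta(\sin x)}\mu(dx)$, where $\beta\sqrt k\le\theta'\le3\beta\sqrt k$. As $k\to\infty$ it has the same limit as $\rho_t$, so the spectral gap tends to $0$, however small $\beta$ is.

\emph{The linear rate is optimal, and uniqueness needs temperedness.} Let $V=xy$, with nearest neighbour coupling $0<\beta<1/2$ on $\Z$. The centred Gaussian Gibbs measure has best constant $2/(1-2\beta)$, so the correction to $c$ is of first order. Translating this measure by a nonzero solution of $m_i+\beta(m_{i-1}+m_{i+1})=0$ gives another solution of the Dobrushin--Lanford--Ruelle equations.

\end{document}
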